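\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Attractors of planar particle systems]{Every flow is the long-time dynamics of a planar interacting particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which dynamical systems arise as the long-time behaviour of finite-range interacting particle systems on $\Z^d$ with finite local state space. For $d=1$ all limit points of the measure-valued dynamics are known to be stationary. We show that for every $d\geq2$ the only restrictions are those imposed by linearity: every continuous affine flow on a metrisable Choquet simplex is isomorphic to the full attractor of such a system, with strictly positive, site-dependent rates. In particular, every flow on a compact metric space occurs, and there is a system on $\Z^2$ that has one stationary measure and no periodic orbit but is not ergodic. We also prove, for translation-invariant rates with exponential decay, that weak time-translation symmetry breaking does not imply the strong form, as expected by Jahnel and K\"oppl.
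\end{abstract}

\maketitle

\section{Introduction}

An interacting particle system on $\Z^d$ is a Markov process on $\Omega=\{0,\dots,q-1\}^{\Z^d}$ whose generator acts on local functions by
\begin{equation}\label{eq:generator}
\mathscr Lf(\eta)=\sum_{x\in\Z^d}\sum_{i=0}^{q-1}c_x(\eta,i)\big[f(\eta^{x,i})-f(\eta)\big].
\end{equation}
Here $\eta^{x,i}$ is $\eta$ with the spin at $x$ set to $i$. The semigroup $(S(t))_{t\geq0}$ acts on the set $\calM_1(\Omega)$ of probability measures. Its long-time behaviour is recorded by the \emph{attractor} $\mathscr A$, the set of all weak limit points of all trajectories $(\nu S(t))_{t\geq 0}$. The attractor contains the set $\mathscr O$ of periodic measures, which contains the set $\mathscr S$ of stationary measures. Following Jahnel and K\"oppl \cite{JK26}, we speak of \emph{strong} time-translation symmetry breaking if $\mathscr S\neq\mathscr O$, and of the \emph{weak} form if $\mathscr S\neq\mathscr A$.

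\medskip
On $\Z$ the attractor carries no dynamics. Mountford \cite{Mou95} and Ram\'irez and Varadhan \cite{RV96} proved $\mathscr A=\mathscr S$ for finite-range systems. This was extended to exponentially decaying interactions in \cite[Theorem~2.5]{JK26}, with no assumption of translation invariance. In the other direction, Jahnel and K\"ulske \cite{JK14}, building on \cite{MS11}, constructed periodic orbits in $d\geq3$ with interactions of unbounded range. Long-range examples in $d=1,2$ are given in \cite{JK25a}, while reversible short-range systems in these dimensions have no periodic orbits \cite{JK25b}. Physical arguments for generic short-range systems allow periodic behaviour only in $d\geq3$ and exclude collective chaos \cite{BGHJM90,GMSB93}. This leaves three questions, the first two of which are raised in \cite[Section~2.7]{JK26}.
\begin{enumerate}[\bfseries (Q1)]
\item \textbf{Dimension two:} Does the one-dimensional theorem persist on $\Z^2$?
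\item \textbf{Weak and strong symmetry breaking:} Can the attractor contain non-stationary measures when there is no periodic orbit?
\item \textbf{Classification:} Which dynamical systems occur as $(\mathscr A,S(t))$?
\end{enumerate}

We answer $\mathbf{(Q3)}$ for finite-range systems in every dimension $d\geq2$. The measures that have an infinite past always form a Choquet simplex on which $S(t)$ acts as an affine flow. We show that every such flow is, up to isomorphism, \emph{exactly} the attractor of a finite-range system. The answers to $\mathbf{(Q1)}$ and $\mathbf{(Q2)}$, no and yes, are special cases. So is a planar answer to Liggett's question \cite[Chapter~I]{Lig05} whether a system with a unique stationary measure must be ergodic. Earlier counterexamples to the latter are those of \cite{CM11} in discrete time and of \cite{JK14,JK25a} among translation-invariant measures.

The rates in the classification depend on the site, and their positive lower bound decays polynomially. We also obtain translation-invariant examples, with exponentially decaying interactions and without positive rates. All examples are engineered, and we make no claim about generic systems.

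The closest results in spirit are realisation theorems for simplices of invariant measures \cite{Dow91} and for limit measures of deterministic cellular automata \cite{HS18,DH15}. In those settings a perfect global clock is part of the model. Here a clock has to be built from Poisson noise, and it must then leave no trace in the attractor.

\subsection*{Organisation of the manuscript}
Section~\ref{sec:results} contains the setting and the results, and Section~\ref{sec:strategy} the strategy of proof. We build a clock in Section~\ref{sec:clock} and use it in Section~\ref{sec:devices} to carry a signal inwards from infinity. The attractor is identified in Section~\ref{sec:attractor}. Section~\ref{sec:invariant} treats translation-invariant rates, and Section~\ref{sec:outlook} lists open problems.

\section{Setting and main results}\label{sec:results}

\subsection{Interacting particle systems}
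All rates in \eqref{eq:generator} are uniformly bounded. The system has \emph{range $R$} if $c_x(\eta,i)$ depends only on the spins within sup-distance $R$ of $x$. It has \emph{exponentially decaying interactions} if changing $\eta_y$ changes $c_x(\eta,i)$ by at most $Ce^{-|x-y|/C}$. Both classes satisfy the decay hypotheses of \cite[Theorem~2.5]{JK26}, and the process exists by \cite[Chapter~I]{Lig05}.

An \emph{entire trajectory} is a family $(\nu_t)_{t\in\R}$ in $\calM_1(\Omega)$ with $\nu_sS(t)=\nu_{s+t}$ for all $s\in\R$ and $t\geq0$. We write $\mathscr E$ for the set of the measures $\nu_0$ that occur in this way. A \emph{simplex flow} $(K,\varphi)$ is a non-empty metrisable Choquet simplex $K$ together with a jointly continuous action $(\varphi_t)_{t\in\R}$ by affine maps. We refer to \cite{Phe01} for Choquet theory. The first statement is elementary, and its simplex part goes back to \cite{Dyn78}.

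\begin{proposition}[Necessary conditions]\label{prop:necessary}
For every finite-range system, $\mathscr A\subset\mathscr E$, and $S(t)$ extends to a simplex flow on $\mathscr E$.
\end{proposition}

\subsection{Classification of attractors}
Our main result is the converse.

\begin{theorem}[Realisation]\label{thm:main}
Let $d\geq2$. There are constants $q,R,C_0$ such that, for every simplex flow $(K,\varphi)$, there is a system on $\{0,\dots,q-1\}^{\Z^d}$ of range $R$ with the following properties.
\begin{enumerate}[(a)]
\item $(2+|x|)^{-C_0}\leq c_x(\eta,i)\leq C_0$ for all $x$, $\eta$ and $i\neq\eta_x$.
\item $\mathscr A=\mathscr E$.
\item There is an affine homeomorphism $\Psi\colon\mathscr A\to K$ such that $\Psi(\nu S(t))=\varphi_t\Psi(\nu)$ for all $\nu\in\mathscr A$ and $t\geq0$.
\end{enumerate}
\end{theorem}

The dimension is optimal, since the flow on $\mathscr A$ is trivial for $d=1$. The theorem describes all limit points of all initial distributions, so it can be used to exclude behaviour as well as to produce it.

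\begin{corollary}\label{cor:examples}
Let $d\geq2$. Among finite-range systems on $\Z^d$ with strictly positive rates, the following hold.
\begin{enumerate}[(a)]
\item Every continuous flow on a compact metric space is conjugate to the dynamics on the set of extreme points of some attractor.
\item There is a system for which $\mathscr S=\mathscr O$ is a single point and $\mathscr A$ is infinite. It breaks time-translation symmetry weakly but not strongly, and it is not ergodic.
\end{enumerate}
\end{corollary}

\begin{proof}
For a flow on $X$, apply Theorem~\ref{thm:main} to $K=\calM_1(X)$. For (b), let $X=\R\cup\{\infty\}$ with the translation flow. Its only periodic measure is $\delta_\infty$.
\end{proof}

For example, a rotation of the circle gives a periodic orbit, and the geodesic flow of a compact hyperbolic surface gives a chaotic attractor. Together with \cite{Mou95,RV96}, part (b) shows that uniqueness of the stationary measure forces ergodicity of finite-range systems if and only if $d=1$.

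\subsection{Translation-invariant rates}
The dependence on the site can be moved into the configuration.

\begin{theorem}[Translation-invariant systems]\label{thm:invariant}
Let $d\geq2$. Among translation-invariant systems on $\Z^d$ with finite local state space and exponentially decaying interactions, there are
\begin{enumerate}[(a)]
\item a single system whose attractor contains an isomorphic copy of every simplex flow, and
\item a system with $\mathscr S=\mathscr O\neq\mathscr A$.
\end{enumerate}
\end{theorem}

\section{Proof strategy}\label{sec:strategy}

The system is a chain of finite \emph{devices} of rapidly growing size. Device $n$ reads device $n+1$ and does not influence it. Each device forgets its initial state, so an entire trajectory is determined by what enters the chain from infinity. We arrange that this is exactly a point of $K$.

The devices pass on a $K$-valued signal. Each of them delays the signal by a long time, and the errors in these delays must be summable. This requires very accurate clocks. We average many Poisson processes along a binary tree in which every second particle is passed on. A wire of length $\ell$ delays its particles independently, which perturbs their counting function only by a variance of order $\sqrt\ell$. In the plane there is room for $2^j$ wires of length of order $2^j$, so level $j$ contributes a variance of order $2^{-j/2}$. This is summable. The small number variance of independently displaced points is classical \cite{GS75}.

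The clock paces an array that simulates a synchronous circuit. We use the standard rule that a cell waits for its neighbours, analysed by counting paths as in \cite{BS88}. Consecutive devices compare their clocks by recording the same random events, an idea from \cite{EGE02}. The clocks are never locked to each other. They are independent ergodic chains, and so their phases do not appear in the attractor. For hierarchies of computing units inside a particle system, see \cite{Gac01}.

Finally, a sparse sequence of devices act as \emph{filters}. A filter reads the signal at the start of a long block of time, replaces it by a random point with nearly the same barycentre, and outputs the orbit of that point for the rest of the block. This removes all signals that are not orbits. Since $K$ is a simplex, the random choice can be made to depend affinely on the input. The law of the lower devices then depends only on the mean of the signal.

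We use the graphical representation \cite{Swa17} throughout. Each site carries independent Poisson processes of \emph{marks}, and each mark triggers a local update. A \emph{noise mark} resamples the state of its site uniformly. Some of the other marks come with an independent \emph{fair bit}. We call a subsystem \emph{autonomous} if its updates read no variable outside it. In a finite autonomous subsystem with noise, there are arbitrarily early time intervals in which every site receives a noise mark and no other mark occurs. Its evolution on the whole time axis is therefore a function of its marks.

\section{A clock in the plane}\label{sec:clock}

In this section $\gamma\geq1$ is fixed, $p$ is a large power of $2$, and $2^J\leq p^\gamma$. We put $\beta=\log^6p$ and $h=p\beta$. A quantity is \emph{negligible} if it is $O(p^{-m})$ for every $m$. Constants $C$ may depend on $\gamma$.

\subsection{A tree of wires}
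To each binary word $v$ of length $j=|v|\leq J$ we attach a \emph{wire}, a line of $\ell_j=p^42^j$ sites. Put $L=\ell_J$. Particles move independently along the wires at rate one, so a passage takes a Gamma time of shape $\ell_j$. The wires of depth $J$ are fed by independent Poisson processes of rate $1/p$. For $|v|<J$, the particles leaving $v0$ and $v1$ are merged, and every second one enters $v$. The particles leaving the root wire are the \emph{ticks}. We call this the \emph{free system}.

To obtain a finite state space, give each site a counter $\omega\in\Z/2\kappa\Z$ of the particles that have left it. The counter increases by one at rate $(\omega'-\omega)\bmod2\kappa$, where $\omega'$ is the counter of the preceding site. A wire of depth $J$ is preceded by an extra counter that increases at rate $1/p$. At the first site of any other wire $v$ the rate is
\[
\Big\lfloor\tfrac12\big((\omega'+\omega''-2\omega)\bmod2\kappa\big)\Big\rfloor,
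\]
where $\omega',\omega''$ are the last counters of $v0$ and $v1$. Read these rates as occupation numbers. Then this \emph{counter system} evolves like the free system, except that all particles on a site are deleted when their number reaches $2\kappa$, or $\kappa$ at a merging site. We call this an \emph{overflow}.

The tree fits into $\Z^2$ with bounded overlap. The wires of depth $j$ run from right to left through a strip of width $\ell_j$, and the strips are adjacent. The wire whose word is the binary expansion of $y$ has height $\lfloor\lambda y\rfloor$, where $\lambda$ decreases linearly from $1$ to $1/2$. Consecutive sites are then at sup-distance one, and each lattice point is used at most twice.

Let $Z(t)$ count the ticks. For a finite set $\mathbf s$ of times put
\begin{equation}\label{eq:Theta}
\Theta(\mathbf s)=\frac1{|\mathbf s|}\sum_{s\in\mathbf s}\big(pZ(s)-s\big).
\end{equation}
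A pair $\mathbf s,\mathbf s'$ is \emph{admissible} if each set consists of at least $p^6$ points at mutual distances at least $p^8$, and $\mathbf s\cup\mathbf s'$ has diameter at most $2^J/p^4$.

\begin{lemma}[Accuracy of the ticks]\label{lem:tree}
There is $\kappa=\kappa(\gamma)$ such that, for large $p$, the counter system started from any state at time $0$ satisfies the following.
\begin{enumerate}[(i)]
\item With probability at least $1-1/p$, every interval in $[16L,L^2]$ of length $h$ contains between $\beta/2$ and $2\beta$ ticks, and every such interval of length $\sqrt p$ contains fewer than $\kappa$ ticks.
\item For every admissible pair in $[16L,L^2]$, $\ \Prob\big(|\Theta(\mathbf s)-\Theta(\mathbf s')|>1/p\big)\leq p^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All moments of the number of particles present before time $L^2$ are polynomial in $p$. Except with negligible probability, no particle spends more than $2\ell_j$ in a wire of depth $j$. We use both facts freely to discard negligible terms. Let $A_v(t)$ and $O_v(t)$ count the particles entering and leaving $v$ during $(0,t]$, and set them to zero for $t\leq0$. The input $A_v$ is independent of the motion inside $v$.

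\emph{Step 1: regularity.} Put $T_{J+1}=0$ and $T_j=T_{j+1}+3\ell_j$, so that $T_0<6L$. Put $e_j=3(J-j+1)\log^4p$, which is much smaller than $\beta$. We claim that in the free system, except with negligible probability, the input of a wire of depth $j$ has between $\beta-e_j$ and $\beta+e_j$ points in each interval of length $h$ in $[T_{j+1},L^2]$.

For $j=J$ this is a Poisson estimate. Assume it for $v$ and condition on $A_v$. The particles that were in $v$ initially or entered before $T_{j+1}$ have left by $T_{j+1}+2\ell_j$. The others leave at times $s_i+\Gamma_i$, where the $s_i$ are the entrance times and the $\Gamma_i$ are independent. The density $g$ of $\Gamma_i$ is unimodal and $\norm g_\infty\leq\ell_j^{-1/2}\leq1/h$. Hence
\begin{equation}\label{eq:intensity}
\sum_ig(t-s_i)\leq2\beta\big(1/h+2\norm g_\infty\big)\leq6/p\qquad\text{for all }t.
\end{equation}
The number of exits in an interval $I\subset[T_j,L^2]$ of length $h$ is a sum of independent Bernoulli variables. Its mean is the average of $A_v(I-\Gamma)$ over $\Gamma$, so it is within $e_j+1$ of $\beta$. By Bernstein's inequality, a deviation of $\log^4p$ from the mean has negligible probability. By \eqref{eq:intensity}, so does the occurrence of $\log^2p$ exits in a unit interval. A union bound over intervals with integer left endpoint shows that $O_v$ satisfies the claim on $[T_j,L^2]$ with error $e_j+2\log^4p$. Merging and halving adds at most one to the error. This completes the induction.

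Deleting particles only removes exits. The upper bounds, and hence \eqref{eq:intensity}, therefore hold in the counter system as well.

\emph{Step 2: no overflow.} Fix a site of a wire $v$ with $|v|<J$ and a unit interval in $[6L,L^2]$. Condition on $A_{v0}$ and $A_{v1}$. Give each of their particles an independent trajectory through its own wire and then through $v$, as if none were dropped. By \eqref{eq:intensity}, the expected number of them that occupy the site at some time in the interval is at most $24/p$. So the probability that $\kappa$ of them do is at most $(24/p)^\kappa$, up to a negligible term. The same bound holds at depth $J$. Likewise, an interval of length $2\sqrt p$ contains $\kappa$ ticks with probability at most $(12/\sqrt p)^\kappa$, up to a negligible term.

There are at most $2L^2$ sites, and $L\leq p^{\gamma+4}$. For large $\kappa$, a union bound shows that with probability $1-p^{-2}$ there is no overflow in $[6L,L^2]$ and the second part of (i) holds. The ticks then agree with those of the free system started from the state at time $6L$. Step~1 applied to that system gives the rest of (i). For (ii) it now suffices to treat the free system, with a deterministic initial state and with $\mathbf s,\mathbf s'\subset[10L,L^2]$.

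\emph{Step 3: decomposition.} Let $m_v$ be the initial number of particles in $v$, let $g$ be the density of the passage time, and put
\[
W_v(t)=O_v(t)-m_v-\int A_v(t-u)g(u)\,\mathrm du.
\]
For $|v|<J$ we have $A_v=\lfloor(u_v+O_{v0}+O_{v1})/2\rfloor$ with $u_v\in\{0,1\}$. Hence
\[
A_v=\tfrac12(O_{v0}+O_{v1})+\tfrac14\chi_v+\text{const},\qquad\chi_v=(-1)^{u_v+O_{v0}+O_{v1}}.
\]
For $|v|=J$ put $M_v(t)=A_v(t)-t/p$. Iterating these identities from the root gives
\begin{equation}\label{eq:decomposition}
pZ(t)-t=\text{const}+p\sum_v2^{-|v|}\bar W_v(t)+\frac p4\sum_{|v|<J}2^{-|v|}\bar\chi_v(t)+p2^{-J}\sum_{|v|=J}\bar M_v(t).
\end{equation}
A bar denotes the average of the values at $t-U$ over an auxiliary Gamma variable $U$. Its shape is $\ell_0+\dots+\ell_{|v|-1}$ for $W_v$, and $\ell_0+\dots+\ell_{|v|}$ for $\chi_v$ and $M_v$. In each case $U$ has variance at most $2\ell_{|v|}$, and $U>4L$ has negligible probability.

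Let $\zeta$ be $W_v$ or $\chi_v$, with $|v|=j$, and let $6L\leq s\leq t\leq L^2$. We claim that $\E\zeta(t)$ is negligible and that
\begin{equation}\label{eq:covariance}
|\E\,\zeta(s)\zeta(t)|\leq\frac Cp\min\Big\{\sqrt{\ell_j},\frac{\ell_j}{t-s}\Big\}.
\end{equation}

Given $A_v$, the variable $W_v(t)$ is a sum of independent centred indicators, up to a negligible contribution of the initial particles. Let $\Gamma,\Gamma'$ be independent passage times. The conditional covariance is $\sum_i\Prob(t-\Gamma'<s_i\leq s-\Gamma)$. By Step~1 and up to a negligible term, this is at most
\[
\frac2p\,\E\big[(h+\Gamma'-\Gamma)\mathbf 1\{\Gamma'-\Gamma>t-s\}\big].
\]
Since $\E(\Gamma'-\Gamma)^2=2\ell_j$ and $h\leq\sqrt{\ell_j}$, the claim follows for $W_v$.

For $\chi_v$ put $\ell=\ell_{j+1}$. If $t-s<\sqrt\ell$, then \eqref{eq:covariance} follows from $|\chi_v|=1$. Otherwise condition on $A_{v0}$ and $A_{v1}$. The conditional mean of $\chi_v(s)\chi_v(t)$ is $\prod_i(1-2\rho_i)$, where $\rho_i$ is the probability that the $i$th particle of $v0$ or $v1$ exits during $(s,t]$. By Step~1, at least $p/4$ particles enter during $[s-\ell,s-\ell+\sqrt\ell]$. By the central limit theorem, their $\rho_i$ are bounded away from $0$ and $1$. So the product is negligible. The same particles show that $\E\chi_v(s)$ is negligible. This proves the claim.

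\emph{Step 4: conclusion.} For independent copies $U,U'$ we have $\Prob(|U-U'|>u/2)\leq C\sqrt{\ell_j}/u$. So \eqref{eq:covariance} also holds for $\bar\zeta$ at times in $[10L,L^2]$. Distinct wires of the same depth depend on disjoint subtrees and are independent. Hence $\zeta_j=p2^{-j}\sum_{|v|=j}\bar\zeta_v$ satisfies
\[
|\E\,\zeta_j(s)\zeta_j(t)|\leq C\min\{p^3,\ p^5/|t-s|\}.
\]
The average of $\zeta_j$ over $\mathbf s$ or $\mathbf s'$ therefore has second moment at most $Cp^{-3}$. The increment of the last term of \eqref{eq:decomposition} between times $s$ and $s'$ has second moment at most $p2^{-J}|s-s'|\leq p^{-3}$, up to a negligible term. Altogether $\Theta(\mathbf s)-\Theta(\mathbf s')$ has $L^2$-norm at most $C(J+1)p^{-3/2}$. Since $J\leq C\log p$, Chebyshev's inequality gives (ii).
\end{proof}

\subsection{A paced array}
Let $D\leq2^J$. The \emph{array} consists of the cells $x\in\{0,\dots,D\}^2$, and we write $|x|=x_1+x_2$. The \emph{lower} neighbours of $x$ are the cells $x-e_i$, and its \emph{upper} neighbours are the cells $x+e_i$. Each cell has a parity bit. The cell $0$ is the \emph{port} and lies next to the end of the root wire. It has a counter in $\Z/2\kappa\Z$, which determines its parity. The \emph{backlog} $B\in\{0,\dots,2\kappa-1\}$ is the last counter of the root wire minus that of the port.

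A cell $x\neq0$ \emph{fires} at rate one if its parity differs from those of all lower neighbours and agrees with those of all upper neighbours. Firing flips the parity. The port fires at rate one if $B>0$ and its upper neighbours agree with it. Firing increases its counter by one.

Give an edge weight $1$ if its two parities differ, and weight $0$ otherwise. A unit square is \emph{defective} if the two monotone paths from its bottom left to its top right corner have different weights. In addition to firing, the top right corner of a defective square flips its parity at rate one. If there is no defect, there is an integer height function which drops along each edge by the weight of that edge. Firing then raises the height of a cell by one. We say that a cell \emph{makes step $k$} when its height becomes $k$.

We add two features. First, we allow a \emph{speed} $r$, a power of $2$ in $[1/\log p,1]$. This means that we build the tree with $rp$ in place of $p$, and then multiply all rates of the tree and the array by $r$. The ticks still have rate $1/p$. Only Theorem~\ref{thm:invariant} needs $r\neq1$. Second, each site receives noise marks at rate $p^{-\gamma'}$, where $\gamma'=3\gamma+17$. Put
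\[
T=p^52^J.
\]
The tree and the array will be part of a device with at most $T^2$ sites.

Consider the stationary process. Let $N(t)$ count the firings of the port, with $N(0)=0$. From now on put $Z=N+B$, and define $\Theta$ by \eqref{eq:Theta}. The device is \emph{regular around $t$} if it receives no noise mark during $[t-2T,t+2T]$ and the following hold during $[t-T,t+T]$.
\begin{enumerate}[\bfseries (A1)]
\item There is no defect, $B<\kappa$, and $Z$ counts the ticks. We normalise the heights so that the port has height $N$.
\item Over any interval of length $u$, both $N$ and $Z$ increase by at least $u/(2p)-\log^7p$ and at most $2u/p+\log^7p$.
\item If the port makes step $k$ at time $\tau_k$, then the cell $x$ makes step $k$ at a time in $[\tau_k,\ \tau_k+6|x|\log p+p]$.
\end{enumerate}

\begin{proposition}[Pacing]\label{prop:array}
For suitable $\kappa=\kappa(\gamma)$ and large $p$, the device is regular around $t$ with probability at least $1-p^{-1/2}$. For every admissible pair in $[t-T,t+T]$,
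\[
\Prob\big(\text{regular around $t$, and }|\Theta(\mathbf s)-\Theta(\mathbf s')|>p^{-1/2}\big)\leq p^{-1/3}.
\]
The last bound also holds for a random pair that is determined by marks outside the tree, on the event that it is admissible.
\end{proposition}

\begin{proof}
A noise mark occurs in $[t-2T,t+2T]$ with probability at most $4T^3p^{-\gamma'}\leq1/p$. So we may consider the noiseless dynamics from an arbitrary state, and call the starting time $0$. We first take $r=1$ and work on the event in Lemma~\ref{lem:tree}(i).

Firing does not change which squares are defective. Flipping the top right corner $x$ of a defective square repairs that square, and otherwise affects only squares whose top right corner $y$ has $|y|>|x|$. So the defects disappear one antidiagonal after another. Except with negligible probability, all are gone by time $2D\beta\leq L$.

Put $t_0=16L$. Let $\tau(x,k)$ be the time of step $k$ of the cell $x$, replaced by $t_0$ if it is earlier, and put $\tau_k=\tau(0,k)$. For $x\neq0$ and steps after $t_0$,
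\[
\tau(x,k)=\max_i\max\{\tau(x-e_i,k),\ \tau(x+e_i,k-1)\}+E(x,k),
\]
where the $E(x,k)$ are independent standard exponential variables. Following the maximisers gives a backward path along which $|x|+2k$ decreases by one at each move. There are at most $4^m$ paths of length $m$ from a given pair, and a sum of $m$ exponentials exceeds $6m+\beta$ with probability at most $2^me^{-3m-\beta/2}$. Except with negligible probability, every relevant path of length $m$ thus has weight at most $6m+\beta$.

The path ends either at the port, at a step $j\leq k$, or at a step completed before $t_0$. In the first case its length is $|x|+2(k-j)$. In the second it is at most $|x|+2D+2(k-N(t_0))$. Each step of the port uses up a tick, so in an interval of length $u$ the port makes at most $3\beta+2u/p$ steps. In both cases we obtain
\begin{equation}\label{eq:lpp}
\tau(x,k)\leq\max\{\tau_k,17L\}+6|x|+37\beta.
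\end{equation}

Except with negligible probability, the marks of the port have no gap longer than $\beta$. By \eqref{eq:lpp}, after time $17L$ the port then fires at least once in every interval of length $40\beta$ throughout which $B>0$. An interval of length $\sqrt p/2$ contains fewer than $\kappa$ ticks, so $B$ must vanish somewhere in it. Hence $B<\kappa$ from time $18L$ on, and $Z$ counts the ticks. Properties $\mathbf{(A1)}$--$\mathbf{(A3)}$ follow, and Lemma~\ref{lem:tree}(ii) gives the second assertion.

For general $r$, apply the above with $rp$ and $2\gamma$ in place of $p$ and $\gamma$, and divide all times by $r$. An admissible pair remains admissible, and the powers of $\log p$ are absorbed by the stated bounds. The last assertion holds because the tree is autonomous.
\end{proof}

\section{Carrying a signal inwards}\label{sec:devices}

\subsection{The devices}
We fix an integer $a\geq30$ below, and put $Q=a+4$ and $\gamma=Q(a+1)$. Let $p_1$ be a large power of $4$ and let $p_{n+1}=p_n^Q$. In describing device $n$ we write
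\[
p=p_n,\qquad P=p_{n+1},\qquad w_n=p^{43/2},\qquad x_0=P+w_{n+1}.
\]
The device contains a tree and an array with parameters $p$, a speed $r_n$, and
\[
2^J=P^{a+1},\qquad D=x_0+2P^a.
\]
Its port is at $z_n=(p,0)$, and cells are labelled by their position relative to the port. Put $\Lambda_n=pD$ and $T_n=p^52^J$. Then $4\Lambda_n\leq2^J/p^4$ and $T_n\leq P^{a+2}$.

Every cell has a \emph{register} with values in a fixed finite set. When the cell fires, it recomputes its register by a rule from a fixed finite list. The rule may use the old register, the registers of the neighbours, a fair bit, and adjacent sites outside the array. At step $k$ of a cell, its lower neighbours have height $k$ and its upper neighbours have height $k-1$. So a symbol can be \emph{passed} any distance upwards or to the right within one step. It can also be \emph{moved} in any direction by one cell per step. The device has the following further parts.

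\medskip\noindent\textbf{Two signal sites} lie next to the port. The \emph{frame bit} flips at rate $p^{-22}$. The \emph{timing bit} flips at rate $p^{-15}$, and at each flip its site stores the current backlog $B$ as a \emph{stamp}.

\medskip\noindent\textbf{A cable} of $P-p$ sites runs from the timing bit of device $n+1$ to the port of device $n$. Each site copies the bit of its predecessor at rate $r_n$. When the last site changes its bit, it stores the backlog of device $n$ as a stamp. At each step, the port reads this bit and stamp and passes them to all cells.

\medskip\noindent\textbf{The input.} The cell located at $z_{n+1}$ reads the frame bit of device $n+1$ at each step, and passes it upwards and to the right. If the bit has changed from $1$ to $0$, the cells lying over the screen of device $n+1$, defined below, copy that screen. In all other steps this \emph{snapshot} moves one cell to the right, with blanks entering from the left. Its rightmost column is passed to the circuit. A snapshot is thus delivered in $w_{n+1}$ steps.

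\medskip\noindent\textbf{The circuit} has $P^a$ gates over a fixed finite alphabet. The first $P^3+1$ gates are the input rows. Every other gate is one of the readings just described, a fair bit, a function of two earlier gates, or the value of an earlier gate at the previous step. Gate $g$ sits at the cell $(x_0+g,g)$. Its value is passed to the right along row $g$, and its operands are passed up to it along its column. Any such circuit is thus evaluated once per step. At step $k$ it outputs a word of $p^3$ bits, which we call \emph{word $k$}.

\medskip\noindent\textbf{The screen} consists of the cells $(j,i)$ with $0\leq j<w_n$ and $0\leq i\leq p^3$. The $i$th output bit, $1\leq i\leq p^3$, is passed to the cell $(x_0+P^a+i,P^a)$. From there it moves down to row $i$ and then to the left. So after step $k$, the cell $(j,i)$ holds bit $i$ of word $k-D+j$. The port also reads the timing bit and stamp of its own device and moves them along row $0$, so that $(j,0)$ holds the reading of step $k-j$. Finally, the port reads its own frame bit and passes it to all cells. If this bit has changed from $0$ to $1$, each screen cell \emph{displays} what it currently holds, and keeps the display until the next such step. It is this display that device $n-1$ copies.

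\subsection{The program}
Word $k$ consists of $p^2$ \emph{samples} $Y_n(u)$, indexed by the \emph{logical times} $u\in[pk,p(k+1))\cap p^{-1}\Z$. Each sample is a string of $p$ bits that encodes an element of a finite subset of $K$. In what follows, primes refer to device $n+1$. If that device wrote its display at step $k'$, the snapshot shows $Y_{n+1}$ on an interval of logical time that starts at $Pk'-\Lambda_{n+1}$ and has length $Pw_{n+1}=P^{22.5}$.

At step $k$ the circuit inspects its inputs from the last $P^{23}$ steps. It finds the last snapshot, and the last step $k_\uparrow$ before that snapshot at which it saw the frame bit go up. Put $M=P^6$. If a change of a timing bit is first seen at step $j$, call $j-1$ plus the stamp its \emph{count}. Row $0$ of the snapshot gives the counts of the last $M$ changes seen by device $n+1$, in the form $k'+m_i'$ with known $m_i'$. The circuit's own record gives the counts $k+m_i$ of the last $M$ changes seen on the cable before step $k_\uparrow$. It computes
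\begin{equation}\label{eq:Delta}
\Delta=\frac1M\sum_{i=1}^M(Pm_i'-pm_i)+\frac{P-p}{r_n}.
\end{equation}
For each logical time $u$ in word $k$, the \emph{input sample} $\tilde Y_n(u)$ is the sample at distance $u-pk+\Delta$ from the start of the snapshot, rounded down to $P^{-1}\Z$. If one of these operations fails, or if the result is not a valid code, a default symbol is used.

Most devices output $Y_n=\tilde Y_n$. The others apply a filter, specified in Section~\ref{sec:attractor} by tables of at most $p$ bits. In either case a Turing machine computes the word in time polynomial in $P$, with an exponent that does not depend on $Q$, $\kappa$ or the tables. By the simulation of Turing machines by circuits \cite[Theorem~6.6]{AB09}, there is an absolute constant $a$ such that $P^a$ gates suffice for large $P$. This fixes $a$, and hence $Q$, $\gamma$ and $\kappa$.

Device $n$ lies in $\{x\colon x_1\geq p_n/2,\ |x|\leq p_{n+1}^{a+2}\}$, so devices $n$ and $n+2$ are disjoint. Each lattice point therefore carries a bounded number of sites of devices. We replace each point by a block of fixed size and give each of these sites its own lattice site. We pad all local state spaces to a common size $q$ by a coordinate that only the noise changes. All remaining sites of $\Z^d$ are resampled independently at rate one. In an entire trajectory they are uniform and independent of the rest, and we ignore them. The resulting system has finite range and satisfies Theorem~\ref{thm:main}(a), with constants that do not depend on the filters.

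\subsection{Transport}
Fix an entire trajectory. By Kolmogorov's theorem it is realised by a process $(\eta_t)_{t\in\R}$ together with marks, such that the marks after time $t$ are independent of the past. We note two facts.
\begin{enumerate}[\bfseries (F1)]
\item The counters, parities, signal sites and cable of device $n$ are functions of the marks of devices $n$ and $n+1$. Only the cable uses device $n+1$, and none of them uses fair bits.
\item The evolution and the marks of the devices $\geq n$ are jointly independent of the marks of the devices $<n$.
\end{enumerate}
The first holds because these variables belong to finite autonomous subsystems. For the second, the devices $\geq n$ are autonomous, so the statement holds for the evolution and marks after any fixed time. Now let that time tend to $-\infty$.

Define the \emph{phase} of device $n$ by
\[
\theta_n(t)=\Theta\big(\{t+ip^8\colon1\leq i\leq p^6\}\big).
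\]
If the device is regular around $t$ and $|u|\leq P$, let $X_n^t(u)\in K$ be the sample $Y_n$ at logical time $t+\theta_n(t)+u$, rounded down to $p^{-1}\Z$. Define $\tilde X_n^t(u)$ in the same way from $\tilde Y_n$. Otherwise use a default symbol. Adding an integer to $N$ does not change these definitions. By $\mathbf{(A2)}$,
\begin{equation}\label{eq:phase}
|pN(t)-t-\theta_n(t)|\leq Cp^{14}\leq P.
\end{equation}
So these samples are computed in steps $k$ with $|\tau_k-t|\leq CP$.

\begin{lemma}[Transport]\label{lem:transport}
For all $n$ and $t$, there is an event of probability at least $1-p_n^{-1/4}$ on which device $n$ is regular around $t$, device $n+1$ is regular around $t-\Lambda_{n+1}$, and
\[
\tilde X_n^t(u)=X_{n+1}^{t-\Lambda_{n+1}}\big(u+e(u)\big),\qquad|e(u)|\leq p_n^{-1/4},\qquad\text{for all }|u|\leq p_{n+1}.
\]
The event and the function $e$ are determined by the marks of devices $n$ and $n+1$, without their fair bits.
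\end{lemma}

\begin{proof}
Put $\theta=\theta_n(t)$ and $\theta'=\theta_{n+1}(t-\Lambda_{n+1})$. We require the two regularity events, whose time windows contain all times used below, and the following four conditions.
\begin{enumerate}[(1)]
\item List the last four flips of the frame bit of device $n+1$ before $t$, the time $t$, and the next flip. All gaps in this list lie in $[P^{21.75},P^{22.25}]$. Let $t_\downarrow$ be the last flip to $0$ before $t$, and let $t_\uparrow$ be the flip preceding it.
\item Let $\sigma_{M+1}<\dots<\sigma_1<t_\uparrow<\sigma_0$ be the flips of its timing bit around $t_\uparrow$. All gaps in this list are at least $P^8$, and $t_\uparrow-\sigma_{M+1}\leq2P^{21}$.
\item The times $\Gamma_i$ that these flips need to cross the cable are at most $P^2$. The mean $\bar\Gamma$ of $\Gamma_1,\dots,\Gamma_M$ is within $1/P$ of $(P-p)/r_n$.
\item With $i$ ranging over $1,\dots,M$, we have $|\Theta'(\{\sigma_i\})-\theta'|\leq P^{-1/2}$ and $|\Theta(\{\sigma_i+\Gamma_i\})-\theta|\leq p^{-1/2}$.
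\end{enumerate}
Conditions (1) and (2) fail with probability $O(P^{-1/4})$ and $O(1/P)$. Given (2), the $\Gamma_i$ are independent Gamma variables up to a negligible event, each with variance at most $P^2$. So (3) fails with probability $O(P^{-2})$. The sets of times in (4) are determined by marks outside the trees, and each forms an admissible pair with the grid defining the corresponding phase. By Proposition~\ref{prop:array}, (4) fails with probability $O(p^{-1/3})$. The total is at most $p^{-1/4}$.

Assume all of this. By $\mathbf{(A2)}$ and $\mathbf{(A3)}$, both devices see each of the flips in (1) and (2) with a delay of $O(P^2)$. Writing the display, copying it, and delivering the snapshot each take time at most $P^{21.6}$. By (1), device $n+1$ completes its display, at a step $k'$ just after $t_\uparrow$, before device $n$ starts to copy it. The display does not change during the copying. This snapshot has been fully delivered, and is the last one, at all steps $k$ with $|\tau_k-t|\leq CP$.

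Row $0$ of the snapshot covers more than $2P^{21}$ units of time before $t_\uparrow$, and so does the circuit's own record. By (2), the $M$ changes used in both records are those caused by $\sigma_1,\dots,\sigma_M$. A change that occurs at time $s$ is first seen at step $N(s)+1$ and has stamp $B(s)$, so its count is $Z(s)$. Hence $k'+m_i'=Z'(\sigma_i)$ and $k+m_i=Z(\sigma_i+\Gamma_i)$. Now \eqref{eq:Delta} gives
\[
\Delta+Pk'-pk=\Theta'(\{\sigma_i\})-\Theta(\{\sigma_i+\Gamma_i\})-\bar\Gamma+\frac{P-p}{r_n}=\theta'-\theta+O(p^{-1/2}).
\]
For the logical time $t+\theta+u$, the circuit therefore asks for the sample of $Y_{n+1}$ at logical time
\[
t-\Lambda_{n+1}+\theta'+u+O(p^{-1/2}).
\]
It remains to check that this sample lies in the snapshot. By (2), (4) and $\mathbf{(A2)}$ we have $Pk'=t_\uparrow+\theta'+O(P^{21})$. So its distance from the start of the snapshot is $t-t_\uparrow+O(P^{21})$, which by (1) lies in $(0,P^{22.5})$.
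\end{proof}

Put $t_n=-\sum_{m\leq n}\Lambda_m$, $X_n=X_n^{t_n}$ and $\tilde X_n=\tilde X_n^{t_n}$. Let $G_n$ be the event of Lemma~\ref{lem:transport} for $t=t_n$. On $G_n$, the input $\tilde X_n$ agrees with $X_{n+1}$ up to a time error of $p_n^{-1/4}$. The next lemma shows that these signals control the whole configuration, whether or not the small devices work correctly.

\begin{lemma}[Dependence on the signal]\label{lem:dependence}
There are events $F_n$ with $\Prob(F_n)\to1$, determined by the marks of the devices $\leq n$, on which the configuration of the devices $<n$ at time $0$ is a function of these marks and of $(X_n(u))_{|u|\leq p_{n+1}/2}$. This function does not depend on the entire trajectory.
\end{lemma}

\begin{proof}
Say that device $j$ \emph{forgets} during an interval $I$ if its state at the end of $I$ is determined by the marks of devices $j$ and $j+1$ and by the display of device $j+1$ during $I$. We give two sufficient conditions.

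The first is that, in some subinterval, all sites of device $j$ receive noise marks and no other marks. For fixed $j$, this has probability tending to one as $|I|\to\infty$.

The second applies when $I\supset[t-2T_j,t+2T_j]$. We ask that the device is regular around $t$, and that its port sees its frame bit go up during $[t,t+T_j/2]$. This has probability at least $1-2p_j^{-1/2}$. Apart from the display, the registers are determined by the readings and fair bits of the last $O(D)$ steps, because the circuit is acyclic. By $\mathbf{(A2)}$, many more steps are made during $[t-T_j,t]$. The display is rewritten afterwards. Together with $\mathbf{(F1)}$, this shows that the device forgets.

Now write $p=p_n$ and $\tau=p^{a+3}/n$, so that $\tau\geq4T_j$ for $j<n$. Require one of the two conditions for each $j<n$ on the interval $[-j\tau,-(j-1)\tau]$. The sum of the failure probabilities tends to zero as $n\to\infty$, by dominated convergence. On this event, the configuration of the devices $<n$ at time $0$ is determined by the marks and by the display of device $n$ during $[-p^{a+3},0]$.

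Require also that device $n$ is regular around $t_n$, that $|\theta_n(0)-\theta_n(t_n)|\leq1$, and that its port sees its frame bit go up during $[-2p^{a+3},-\frac32p^{a+3}]$. By Proposition~\ref{prop:array}, this has probability tending to one. Everything displayed during $[-p^{a+3},0]$ was then written at steps $k$ with $pk=\theta_n(t_n)+O(p^{a+3})$, by \eqref{eq:phase} and $\mathbf{(A2)}$. Row $0$ is determined by the marks. The other rows show samples at logical times $pk-\Lambda_n+O(p^{23})$. Since $t_n=-\Lambda_n+O(p^{a+1})$, these are samples $X_n(u)$ with $|u|=O(p^{a+3})$. This is less than $p_{n+1}/2=p^{a+4}/2$.
\end{proof}

\section{The attractor}\label{sec:attractor}

We begin with the general facts.

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Compactness, the Feller property and a diagonal argument give $\mathscr A\subset\mathscr E$. If $f$ depends on $m$ sites, then $\mathscr Lf$ is a sum of at most $qm$ terms, each depending on at most $m+(2R+1)^d$ sites. Iterating gives $\norm{\mathscr L^nf}_\infty\leq C_f^nn!$. So $t\mapsto\nu_t(f)$ is real analytic along an entire trajectory, and the trajectory is determined by $\nu_0$. Thus $\mathscr E$ is affinely homeomorphic to the compact convex set of entire trajectories, on which the time shifts form a continuous affine flow.

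This set is a base of the cone of entire trajectories of finite measures. For two elements $\nu,\nu'$ of the cone, the measures $(\nu_s\wedge\nu'_s)S(t-s)$ decrease as $s\downarrow-\infty$. Their limits form the largest element of the cone below both $\nu$ and $\nu'$. So the cone is a lattice, and $\mathscr E$ is a simplex.
\end{proof}

\subsection{The filters}
Embed $K$ affinely into the unit ball of a Hilbert space. We use the theorem of Lazar and Lindenstrauss \cite[Theorem~5.2 and its corollary]{LL71}: a metrisable Choquet simplex is an inverse limit of finite-dimensional simplices under surjective affine maps. Take the barycentric coordinates $\pi_i$ of one of these simplices, and preimages $y_i\in K$ of its vertices. Then the $\pi_i\colon K\to[0,1]$ are continuous and affine with sum one, and $\sum_i\pi_i(x)y_i$ has the same projection as $x$. Going far enough along the inverse system, we can make $\sum_i\pi_i(x)y_i$ uniformly as close to $x$ as we like.

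Start with $\varepsilon_1=1/2$ and $b_1=1$. Given $\varepsilon_k$ and $b_k$, use uniform continuity to make the following choices in turn, for all $x,x'\in K$.
\begin{enumerate}[\bfseries (P1)]
\item Functions $\pi_i^k$ and points $y_i^k$ as above, with $\norm{\varphi_t\big(\sum_i\pi_i^k(x)y_i^k\big)-\varphi_tx}\leq\varepsilon_k$ for $0\leq t\leq b_k$.
\item A power of two $\delta_k\leq1$ with $\norm{\varphi_tx-x}\leq\varepsilon_k$ for $|t|\leq2\delta_k$.
\item A number $0<\varepsilon_{k+1}\leq\varepsilon_k/2$ such that $\norm{x-x'}\leq\sqrt{\varepsilon_{k+1}}$ implies
\[
\sum_i\big|\pi_i^k(\varphi_{-t}x)-\pi_i^k(\varphi_{-t}x')\big|\leq\varepsilon_k\qquad\text{for }0\leq t\leq b_k.
\]
\item A power of two $b_{k+1}\geq b_k/\varepsilon_{k+1}$.
\end{enumerate}
Write $\lfloor t\rfloor_k$ for $t$ rounded down to $\delta_k\Z$, and let $\Sigma_k$ be the finite set of points $\varphi_{\lfloor t\rfloor_k}y_i^k$ with $0\leq t<b_k$. For $z\in\Sigma_{k+1}$, fix a strictly positive dyadic probability vector $\hat\pi^k(z)$ within $\ell^1$-distance $\varepsilon_k$ of $\pi^k(z)$.

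\emph{Filter $k$} cuts logical time into the blocks $[mb_k,(m+1)b_k)$. In each block it reads the first input sample $z\in\Sigma_{k+1}$ and uses fresh fair bits to draw an index $I$ from $\hat\pi^k(z)$. At time $t$ after the start of the block, it outputs $\varphi_{\lfloor t\rfloor_k}y_I^k$.

Only now do we choose $p_1$ and levels $1=n_1<n_2<\cdots$. We take them so large that the tables of filter $k$ and the codes for $\Sigma_k$ and $\Sigma_{k+1}$ fit into $p_{n_k}$ bits, that $b_k,1/\delta_k\leq p_{n_k}$, and that
\begin{equation}\label{eq:levels}
\sum_{n\geq n_k}p_n^{-1/4}\leq\min\{\delta_{k+1},\varepsilon_{k+1}\}.
\end{equation}
Device $n_k$ applies filter $k$. Each block lies within one word, since $b_k$ divides $p_{n_k}$. The devices with $n_k<n<n_{k+1}$ copy samples from $\Sigma_{k+1}$. This completes the definition of the system.

\subsection{The mean signal}
Put $\xi_k=X_{n_k}(0)$. Let $\alpha_k\in[0,b_k)$ be the residue of $t_{n_k}+\theta_{n_k}(t_{n_k})$ modulo $b_k$. If device $n_k$ is regular around $t_{n_k}$, let $I_k$ be the index drawn in the block that contains $\xi_k$, and otherwise fix $I_k$ arbitrarily. In the regular case,
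\begin{equation}\label{eq:block}
X_{n_k}(u)=\varphi_{\lfloor\alpha_k+u\rfloor_k}\,y^k_{I_k}\qquad\text{whenever }0\leq\alpha_k+u<b_k.
\end{equation}

\begin{lemma}[Block boundaries are rare]\label{lem:age}
For $\rho>0$, $\ \Prob\big(\alpha_k\notin[\rho,b_k-\rho)\big)\leq(2\rho+2)/b_k+\varepsilon_k$.
\end{lemma}

\begin{proof}
Let $n=n_k$. Since $b_k$ divides $p_n$, the process $\vartheta(t)=(t+\theta_n(t))\bmod b_k$ is stationary. For $0\leq u\leq b_k$, Proposition~\ref{prop:array} and \eqref{eq:levels} show that $\vartheta(u)$ is within distance one of $\vartheta(0)+u$ on the circle, with probability at least $1-\varepsilon_k$. Average over $u$.
\end{proof}

Let $\calH_k$ be generated by the marks of the devices $\leq n_k$, omitting the fair bits of device $n_k$. By $\mathbf{(F1)}$, $\alpha_k$ is $\calH_k$-measurable. From here on, constants $C$ are absolute.

\begin{lemma}[Only the mean matters]\label{lem:mean}
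Let the $H_i$ be $\calH_k$-measurable with values in the unit ball of a Hilbert space. Then
\[
\Big\lVert\E H_{I_k}-\E\sum_i\pi_i^k\big(\varphi_{-\alpha_k}\E\xi_{k+1}\big)H_i\Big\rVert\leq C\varepsilon_k.
\]
In particular, $\norm{\E\xi_k-\E\xi_{k+1}}\leq C\varepsilon_k$.
\end{lemma}

\begin{proof}
Consider the event that $G_n$ holds for $n_k\leq n<n_{k+1}$ and that $\alpha_{k+1}$ is at distance more than $b_k+1$ from the ends of its block. By \eqref{eq:levels}, Lemma~\ref{lem:age} and $\mathbf{(P4)}$, it has probability at least $1-C\varepsilon_{k+1}$. On this event, the sample read by filter $k$ is
\[
z=\tilde X_{n_k}(-\alpha_k)=X_{n_{k+1}}(-\alpha_k+e),\qquad|e|\leq\delta_{k+1}.
\]
By \eqref{eq:block}, $z=\varphi_{-\alpha_k+e'}\xi_{k+1}$ with $|e'|\leq2\delta_{k+1}$. By $\mathbf{(P2)}$ and $\mathbf{(P3)}$, the vector $\hat\pi^k(z)$ is then within $2\varepsilon_k$ of $\pi^k(\varphi_{-\alpha_k}\xi_{k+1})$.

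Condition on $\calH_k$ and on the evolution and marks of the devices $>n_k$. This determines the event, and on it $z$ and $\xi_{k+1}$. The conditional law of $I_k$ on the event is $\hat\pi^k(z)$. Therefore
\[
\Big\lVert\E H_{I_k}-\E\sum_i\pi_i^k(\varphi_{-\alpha_k}\xi_{k+1})H_i\Big\rVert\leq C\varepsilon_k.
\]
By $\mathbf{(F2)}$, $\xi_{k+1}$ is independent of $\calH_k$. The map $\pi_i^k\circ\varphi_{-\alpha_k}$ is continuous and affine, so we may replace $\xi_{k+1}$ by its mean.

For the last assertion take $H_i=\varphi_{\alpha_k}y_i^k$. In the regular case, $\xi_k$ is within $\varepsilon_k$ of $H_{I_k}$ by $\mathbf{(P2)}$. By $\mathbf{(P1)}$,
\begin{equation}\label{eq:barycentre}
\Big\lVert\sum_i\pi_i^k(\varphi_{-\alpha_k}x)\,\varphi_{\alpha_k}y_i^k-x\Big\rVert\leq\varepsilon_k\qquad\text{for all }x\in K.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
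Part (a) was checked in Section~\ref{sec:devices}. We identify $\mathscr E$ with the set of entire trajectories $\nu$, and put $\Psi_k(\nu)=\E\xi_k$. The variable $\xi_k$ depends on the evolution and marks of finitely many sites during a bounded time interval. By the finite speed of propagation in the graphical representation, $\Psi_k$ is continuous and affine. By Lemma~\ref{lem:mean}, it converges to a continuous affine map $\Psi\colon\mathscr E\to K$, and
\begin{equation}\label{eq:rate}
\norm{\Psi_k(\nu)-\Psi(\nu)}\leq C\varepsilon_k.
\end{equation}

\emph{Equivariance.} Fix $t$ and write $n=n_k$. We have $\Psi_k(\nu_{t+\cdot})=\E X_n^{t_n+t}(0)$. By Proposition~\ref{prop:array}, with probability tending to one as $k\to\infty$, this sample equals $X_n(t+e)$ for some $|e|\leq p_n^{-1/2}$. By \eqref{eq:block} and Lemma~\ref{lem:age}, it then equals $\varphi_{t+o(1)}\xi_k$ with probability tending to one. Taking means and limits gives $\Psi(\nu_{t+\cdot})=\varphi_t\Psi(\nu)$.

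\emph{Injectivity.} Let $f$ be local with $|f|\leq1$, and let $\varepsilon>0$. Choose $m$ such that $f$ does not depend on the devices $\geq m$, and such that $F_m\cap\bigcap_{n\geq m}G_n$ has probability at least $1-\varepsilon$. Let $n_k>m$. On $F_m$, the value $f(\eta_0)$ is determined by $\calH_k$ and by $X_m$ on $[-p_{m+1}/2,p_{m+1}/2]$.

Now pass through the levels $m\leq n<n_k$ on the events $G_n$. Each level widens the relevant interval by at most $p_n^{-1/4}$ on each side, and filter $j$ widens it by a further $b_j$. At level $n$ it stays inside $[-p_{n+1},p_{n+1}]$, so Lemma~\ref{lem:transport} applies. Hence $f(\eta_0)$ is determined by $\calH_k$ and by $X_{n_k}$ on $[-\rho_k,\rho_k]$, where
\[
\rho_k=p_{m+1}/2+1+\sum_{j<k}b_j=o(b_k).
\]
By Lemma~\ref{lem:age}, this interval lies within a single block with probability tending to one. By \eqref{eq:block}, the signal on it is then determined by $\alpha_k$ and $I_k$.

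So there are $\calH_k$-measurable variables $H_i\in[-1,1]$, which are the same functions of the marks for every $\nu$, such that $\Prob(f(\eta_0)\neq H_{I_k})\leq\varepsilon+o(1)$. Lemma~\ref{lem:mean}, \eqref{eq:rate} and $\mathbf{(P3)}$ give
\[
\Big|\nu_0(f)-\E\sum_i\pi_i^k\big(\varphi_{-\alpha_k}\Psi(\nu)\big)H_i\Big|\leq2\varepsilon+o(1)\qquad\text{as }k\to\infty.
\]
The expectation depends on $\nu$ only through $\Psi(\nu)$. Since $\varepsilon$ and $f$ were arbitrary, $\Psi(\nu)$ determines $\nu_0$.

\emph{Surjectivity.} Fix $x\in K$, and let $\Prob$ be the law of the process for some entire trajectory. Define $\Prob^k$ by the density
\[
\pi^k_{I_k}(\varphi_{-\alpha_k}x)\big/\hat\pi^k_{I_k}(z)
\]
on the event that device $n_k$ is regular around $t_{n_k}$, and by the density $1$ otherwise. Here $z$ is the sample read by filter $k$ in the block of $\xi_k$. This change of measure only biases the fair bits used in that block. The marks without their fair bits keep their law. The density is a function of the devices $\geq n_k$, so the marks of the devices $<n_k$, including their fair bits, keep their law and their independence from the higher devices.

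Under $\Prob^k$, in the regular case, $I_k$ has conditional law $\pi^k(\varphi_{-\alpha_k}x)$ given $\calH_k$. So \eqref{eq:barycentre} gives $\norm{\E^k\xi_k-x}\leq C\varepsilon_k$. For $j<k$, the proof of Lemma~\ref{lem:mean} applies to $\Prob^k$ without change. Summing, we get
\[
\norm{\E^k\xi_j-x}\leq C\varepsilon_j\qquad\text{for all }j\leq k.
\]
Choose a subsequence along which the law of $\eta_t$ under $\Prob^k$ converges for every integer $t$. In a fixed finite space-time region, the process under $\Prob^k$ follows the original dynamics, unless a chain of marks connects the region to device $n_k$. The probability of this tends to zero. The limits therefore define an entire trajectory $\nu$ with $\norm{\Psi_j(\nu)-x}\leq C\varepsilon_j$ for all $j$. Thus $\Psi(\nu)=x$.

By compactness, $\Psi$ is an affine homeomorphism from $\mathscr E$ onto $K$.

\emph{The inclusion $\mathscr E\subset\mathscr A$.} Let $\nu$ be an entire trajectory. Choose $1=m_1<m_2<\cdots$ and times $s_k\uparrow\infty$ recursively, as follows. Given $m_k$, take $s_k$ so large that, with probability $1-1/k$, there is a subinterval of $[0,s_k]$ in which all sites of the devices $<m_k$ receive noise marks and no other marks. Then take $m_{k+1}$ so large that, with probability $1-1/k$, no chain of marks in $[0,s_k]$ leads from the devices $\geq m_{k+1}$ to these sites. On both events, the state of the devices $<m_k$ at time $s_k$ depends on the initial configuration only through the devices $m_k\leq n<m_{k+1}$.

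Let $\mu$ be the product over $k$ of the marginals of $\nu_{-s_k}$ on these groups of devices. On the devices $<m_k$, the measures $\mu S(s_k)$ and $\nu_{-s_k}S(s_k)=\nu_0$ can be coupled to agree with probability $1-2/k$. Hence $\mu S(s_k)\to\nu_0$. With Proposition~\ref{prop:necessary}, this proves (b) and (c).
\end{proof}

\section{Translation-invariant systems}\label{sec:invariant}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Use the construction with speeds $r_n=2^{-n}$. The sites outside the devices now have a single state and no transitions, which does not affect the attractor. Every rate in device $n$ is a sum of at most five terms. Each is the product of a function of the nearby states, taken from a fixed finite list, and one of the five factors
\[
r_n,\quad p_n^{-1},\quad p_n^{-15},\quad p_n^{-22},\quad p_n^{-\gamma'}.
\]
Each factor has the form $2^{-m}$ with $1\leq m\leq C\log p_n$.

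Give each site a constant \emph{label}. It records the functions used at that site and the parity of the index of its device, or that the site is unused. It also contains ten marker bits, one for each kind of factor and each parity. If a factor of device $n$ equals $2^{-m}$, set the corresponding marker bit at the points of $m\Z^d$ within sup-distance $3m$ of the device.

For an arbitrary label configuration and each type of marker, let $m_x$ be the least $m\geq1$ such that two distinct markers at distance at most $m$ lie within distance $3m$ of $x$. Put $m_x=\infty$ if there is none. Define the rates at $x$ from its label, with the factors $2^{-m_x}$. Changing a label at distance $u$ changes $2^{-m_x}$ by at most $2^{-u/3}$. We obtain a translation-invariant system with finite local state space and exponentially decaying interactions, which does not depend on $(K,\varphi)$.

Devices of the same parity are far apart. So for the label configuration $\lambda$ built from $(K,\varphi)$, the rule returns the intended factors. The measures $\delta_\lambda\otimes\nu$, with $\nu$ in the attractor of Theorem~\ref{thm:main}, belong to the attractor of the new system. This proves (a).

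For (b), let $\lambda$ come from the flow in Corollary~\ref{cor:examples}(b). Add an absorbing local state $\dagger$, which the neighbours read as an unused site without markers. A site turns into $\dagger$ at rate $2^{-u}$, where $u$ is the least radius such that the ball around it contains a $\dagger$ or a label pattern that does not occur in $\lambda$. The rate is zero if there is no such radius. The interactions still decay exponentially. The dynamics on the labels $\lambda$ is unchanged, so $\mathscr A\neq\mathscr S$.

Let $\nu$ be periodic. The probability that a given site is in state $\dagger$ is non-decreasing and periodic in time, hence constant. So $\nu$-almost surely, either all sites are in state $\dagger$, or no site is and all label patterns occur in $\lambda$. In the second case the labels are either a translate of $\lambda$, or a limit of translates by vectors tending to infinity.

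All five factors tend to zero as $n\to\infty$, and the rates are continuous in the labels. Hence all rates vanish on the limits at infinity, as they do when all sites are in state $\dagger$. The part of $\nu$ carried by these configurations is stationary. The part carried by a given translate of $\lambda$ is periodic for the site-dependent system, and so it is stationary by the choice of $\lambda$. There are only countably many translates. Therefore $\nu$ is stationary and $\mathscr O=\mathscr S$.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:main} leaves two natural refinements open. The first is a uniform lower bound on the rates. Our devices are so weakly perturbed that they rarely see a noise mark within one working period. Noise of fixed strength would require error correction that also preserves the accuracy of the clocks.

The second is an exact classification for translation-invariant finite-range systems. Such a system has only finitely many parameters, so we expect computability restrictions like those in \cite{HS18}. It would also be of interest to know which flows can occur on translation-invariant measures, and which survive all small perturbations of the rates. The arguments of \cite{BGHJM90,GMSB93} concern this last setting. Our results show that a proof of their predictions must use more than short range and positivity of the rates.

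\end{document}
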